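\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,paralist}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\form}{\mathfrak{a}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\CO}{\mathrm{C}(\overline{\Omega})}
\newcommand{\Cc}{\mathrm{C}_c^\infty}
\DeclareMathOperator{\AAP}{AAP}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divg}{div}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Nonautonomous parabolic Neumann problems]{Nonautonomous Parabolic Neumann Problems with Measure Data}
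\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the data for which the solution of a parabolic equation on a Lipschitz domain, with inhomogeneous Neumann or Robin boundary conditions, is asymptotically almost periodic in the uniform norm. The coefficients are measurable and may depend on time, no conservation law is assumed, and the data may be measures. If the homogeneous problem does not grow exponentially, three conditions are together necessary and sufficient: one of Kato type, asymptotic almost periodicity of the data as distributions, and asymptotic almost periodicity of one weighted flux. Uniform convergence and asymptotic periodicity are special cases.
\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded Lipschitz domain $\Omega\subset\R^N$. The simplest instance of the problems in this article is
\[
\left\{\begin{aligned}
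u_t-\Delta u&=f &&\text{in }(0,\infty)\times\Omega,\\
\partial_\nu u&=g &&\text{on }(0,\infty)\times\partial\Omega,\\
u(0)&=u_0 &&\text{in }\Omega,
\end{aligned}\right.
\]
with $u_0\in\CO$. We ask for which sources $f$ and fluxes $g$ the solution approaches, uniformly on $\Ob$, an equilibrium, a periodic motion or an almost periodic one.

Nittka \cite[Theorem~5.5]{Nit14} gave sufficient conditions, also for general elliptic operators with Robin boundary conditions. He assumes that the coefficients do not depend on time, that the constants solve both the homogeneous problem and its adjoint, and that $\int_\Omega f(t)+\int_{\partial\Omega}g(t)=0$ for all $t$. The functions $f$ and $g$ have to be asymptotically almost periodic in the Stepanoff norms of $L^{r_1}(L^{q_1}(\Omega))$ and $L^{r_2}(L^{q_2}(\partial\Omega))$, where all exponents lie in $[2,\infty)$ and
\begin{equation}\label{eq:subcrit}
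\frac1{r_1}+\frac{N}{2q_1}<1,\qquad \frac1{r_2}+\frac{N-1}{2q_2}<\frac12 .
\end{equation}

We replace these hypotheses by conditions that are necessary and sufficient. Regard $f$ and $g$ as one measure $\mu$ on $(0,\infty)\times\Ob$, of which we only assume that its variation is bounded on time intervals of length one. For the heat equation our main result, Theorem~\ref{thm:main}, says that $u$ is asymptotically almost periodic in $\CO$ if and only if
\begin{itemize}
\item[(K)] the heat potential of $\mu$ over short time intervals is uniformly small;
\item[(W)] the time translates of $\mu$, applied to any smooth test function, form an asymptotically almost periodic function;
\item[(F)] the heat $\mu((0,t]\times\Ob)$ supplied up to time $t$ is asymptotically almost periodic.
\end{itemize}
The theorem covers all operators whose coefficients satisfy Nittka's bounds uniformly in time and are asymptotically almost periodic in $L^1$. Such an operator has an exponential growth rate $\omega$. If $\omega=0$, the same characterization holds with a weighted flux in (F). If $\omega<0$, then (F) can be omitted. If $\omega>0$, no choice of $\mu$ makes all solutions bounded; in this case we characterize the asymptotically almost periodic ones by (K), (W) and their values at finitely many points. The group generated by the frequencies is controlled throughout, so we also obtain criteria for convergence and for asymptotic periodicity.

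The corresponding Dirichlet problem was treated by Arendt \cite{Are00}. Baroun, Maniar and Schnaubelt \cite{BMS09} allow time-dependent operators and inhomogeneous boundary values, under the Acquistapace--Terreni conditions and an exponential dichotomy. We have neither: our coefficients are merely measurable, and there is no dichotomy when $\omega=0$. That border case is studied in \cite{CLOS18} for homogeneous linear equations and their dissipative perturbations. On bounded time intervals, H\"older continuity is known for subcritical data \cite{Gri07,DER17}. Recently Lancia and V\'elez-Santiago \cite{LV26} extended Nittka's $L^\infty$-estimates to irregular domains and nonlocal boundary conditions, still for autonomous operators and subcritical exponents. We do not treat non-Lipschitz domains, nor the right hand sides in divergence form admitted in \cite{Gri07}. We know of no earlier characterization of the above kind, even for the heat equation.

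\smallskip

We work with the Green function in place of integrated semigroups. Its two-sided bounds show that (K) is equivalent to uniform continuity for bounded solutions. They also yield a positive solution $\psi$ of the adjoint problem, and a strict contraction, relative to the growth of positive solutions, on the functions orthogonal to $\psi$. Finally we pass to limit equations along sequences $t_n\to\infty$ and show that the contraction leaves only one possible limit of $u(t_n+\cdot)$.

The tools have known sources. Condition (K) is modelled on the Kato classes of Aizenman and Simon \cite{AS82} and Zhang \cite{Zha96}. The function $\psi$ and the contraction are a form of the principal Floquet bundle and exponential separation \cite{Hus06,MS08}, which we obtain by Doeblin's argument. The use of limit equations goes back to Favard \cite{Fav28}, and determining points to Foias and Temam \cite{FT84}. Apart from necessity, the gains over \cite{Nit14} are these:
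\begin{enumerate}[(1)]
\item The coefficients may depend on time, discontinuously, and both conservation laws are dropped.
\item The data may be measures, and may be critical. Equality in \eqref{eq:subcrit} is allowed with the Lorentz space $L^{r,1}$ in time, and with no $L^{r,p}$, $p>1$.
\item The data need to be almost periodic only in a weak sense, and their total flux need not vanish. For instance, $g(t,z)=\sin(t^2)$ gives a uniformly convergent solution.
\end{enumerate}

\smallskip

Section~\ref{sec:sol} introduces weak solutions and the Green function, whose estimates are proved in Appendix~\ref{app}. Section~\ref{sec:reg} characterizes continuity up to the boundary, and Section~\ref{sec:bdd} boundedness. Section~\ref{sec:per} contains the main theorem and its consequences.

\section{Solutions}\label{sec:sol}

From now on $\Omega\subset\R^N$, $N\ge2$, is a bounded connected Lipschitz domain with surface measure $\sigma$. Fix $q>N$ and $\Lambda\ge1$. Let $\mathcal A$ be the set of tuples $A=(a,b,c,d,\beta)$ of real measurable coefficients, with $\beta$ defined on $\R\times\partial\Omega$ and the others on $\R\times\Omega$, such that almost everywhere and for all $\xi\in\R^N$
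\begin{gather*}
a\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad |a\xi|\le\Lambda|\xi|,\\
\|b(t)\|_{L^q(\Omega)}+\|c(t)\|_{L^q(\Omega)}+\|d(t)\|_{L^{q/2}(\Omega)}+\|\beta(t)\|_{L^{q-1}(\partial\Omega)}\le\Lambda .
\end{gather*}
The letter $C$ denotes positive constants that depend only on $\Omega$, $q$, $\Lambda$ and on exponents fixed in the context. Further dependence is shown by a subscript. For $A\in\mathcal A$ put
\[
\form(t;v,w)\coloneqq\int_\Omega(a\nabla v+bv)\cdot\nabla w+\int_\Omega(c\cdot\nabla v+dv)w+\int_{\partial\Omega}\beta vw .
\]
By the Sobolev and trace inequalities, for $v,w\in H^1\coloneqq H^1(\Omega)$,
\begin{equation}\label{eq:garding}
|\form(t;v,w)|\le C\|v\|_{H^1}\|w\|_{H^1},\qquad \form(t;v,v)\ge C^{-1}\|v\|_{H^1}^2-C\|v\|_{L^2}^2 .
\end{equation}

A \emph{datum} is a signed Radon measure $\mu$ on $\R\times\Ob$ that is concentrated on $(0,\infty)\times\Ob$ and satisfies
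\[
\|\mu\|\coloneqq\sup_{t}|\mu|\bigl([t,t+1]\times\Ob\bigr)<\infty .
\]
We write $\int_{(s,r]}\cdots\dx\mu$ for the integral over $(s,r]\times\Ob$. For $\mu=f\,\dx x\,\dx t+g\,\dx\sigma\,\dx t$ the following definition is the weak form of
\[
u_t-\divg(a\nabla u+bu)+c\cdot\nabla u+du=f,\qquad (a\nabla u+bu)\cdot\nu+\beta u=g,
\]
and for square integrable $f$ and $g$ it agrees, by density, with the one in \cite{Nit14}.

\begin{definition}
Let $\mu$ be a datum and $u_0\in L^2(\Omega)$. A \emph{weak solution of $(P_{u_0,\mu})$} is a function $u\in\mathrm C([0,\infty);L^2(\Omega))\cap L^2_{\rm loc}([0,\infty);H^1)$ with $u(0)=u_0$ and
\begin{equation}\label{eq:weak}
-\iint u\,\varphi_t+\int\form(t;u,\varphi)\,\dx t=\int\varphi\,\dx\mu
\end{equation}
for all $\varphi\in\Cc((0,\infty)\times\R^N)$. A function $v\in L^2_{\rm loc}(I;H^1)$ on an open interval $I$ is a \emph{homogeneous solution} if $\iint v\varphi_t=\int\form(t;v,\varphi)\,\dx t$ for all $\varphi\in\Cc(I\times\R^N)$. It is an \emph{adjoint solution} if $-\iint v\varphi_t=\int\form(t;\varphi,v)\,\dx t$ for all such $\varphi$.
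\end{definition}

By \eqref{eq:garding} and Lions' theorem \cite[Chapter~XVIII]{DL5} there is an evolution family $(U(t,s))_{t\ge s}$ on $L^2(\Omega)$ with the following properties. Homogeneous solutions lie in $H^1_{\rm loc}(I;(H^1)')\cap\mathrm C(I;L^2(\Omega))$ and are characterized by $v(t)=U(t,s)v(s)$. Adjoint solutions have the same regularity and are characterized by $z(s)=U(t,s)^*z(t)$. For square integrable $f$, the variation of constants formula gives a weak solution with $\mu=f\,\dx x\,\dx t$, and the energy identity holds for it. In particular $(P_{u_0,\mu})$ has at most one weak solution.

After reversing time, the adjoint problem has the coefficients $(a^{\mathsf T},c,b,d,\beta)$, which belong to $\mathcal A$ again. So the next proposition applies to it as well. We set
\[
\Gamma_\kappa(\tau,x)\coloneqq\tau^{-N/2}\e^{-|x|^2/(\kappa\tau)} .
\]

\begin{proposition}\label{prop:green}
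Let $A\in\mathcal A$. The operators $U(t,s)$, $t>s$, have a kernel $G(t,x;s,y)$ that is continuous for $t>s$ and $x,y\in\Ob$. It is a homogeneous solution in $(t,x)$ and an adjoint solution in $(s,y)$. Moreover:
\begin{enumerate}[(i)]
\item for $0<t-s\le2$,
\[
C^{-1}\Gamma_{1/C}(t-s,x-y)\le G(t,x;s,y)\le C\,\Gamma_C(t-s,x-y);
\]
\item for $0<h<2$ and $\|v\|_{L^1}\le1$, the function $U(\cdot,s)v$ has H\"older norm at most $C_h$ on $[s+h,s+2]\times\Ob$, for an exponent depending only on $\Omega$, $q$, $\Lambda$;
\item $\|U(t,s)v-v\|_\infty\to0$ as $t-s\to0$, uniformly in $s$ and in $v$ from compact subsets of $\CO$.
\end{enumerate}
\end{proposition}

The proof uses standard methods and is given in Appendix~\ref{app}. Note that homogeneous and adjoint solutions are therefore continuous on $I\times\Ob$.

\begin{lemma}\label{lem:dual}
Let $u$ be a weak solution of $(P_{u_0,\mu})$, let $0\le s<r$, and let $z$ be an adjoint solution on an open interval $I\supset[s,r]$. Then
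\[
\int_\Omega u(r)z(r)-\int_\Omega u(s)z(s)=\int_{(s,r]}z\,\dx\mu .
\]
In particular, for $t>r$ and $x\in\Ob$,
\begin{equation}\label{eq:duhamel}
\bigl(U(t,r)u(r)-U(t,s)u(s)\bigr)(x)=\int_{(s,r]}G(t,x;\cdot,\cdot)\,\dx\mu .
\end{equation}
\end{lemma}
\begin{proof}
Local reflection extends functions in $H^1\cap\CO$ to $\R^N$, boundedly in both norms. Mollifying in space, we see that \eqref{eq:weak} holds for all $\varphi\in\Cc((0,\infty);H^1\cap\CO)$. Let $\zeta\in\Cc(I\cap(0,\infty))$ and take for $\varphi$ the mollifications of $\zeta z$ in time. They converge to $\zeta z$ uniformly, in $L^2(\R;H^1)$ and in $H^1(\R;(H^1)')$. Since $\langle z_t,u\rangle=\form(t;u,z)$, we obtain in the limit
\[
-\int\zeta'(t)\int_\Omega u(t)z(t)\,\dx t=\int\zeta z\,\dx\mu .
\]
The claim follows because $t\mapsto\int_\Omega u(t)z(t)$ is continuous on $[s,r]$.
\end{proof}

\section{Regularity}\label{sec:reg}

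In this section we determine when the solution is continuous up to the boundary. For $A\in\mathcal A$ and a datum $\mu$ let
\[
\delta(h)\coloneqq\sup\Bigl\{\Bigl|\int_{(s,r]}G(t,x;\cdot,\cdot)\,\dx\mu\Bigr| : 0\le s<r<t\le s+h,\ x\in\Ob\Bigr\}.
\]
The relevant condition is
\begin{equation}\tag{K}
\lim_{h\to0}\delta(h)=0 .
\end{equation}
It allows for cancellation in $\mu$. It implies $\delta(2)<\infty$, since $G\le C_h$ for $h\le t-s\le2$ and $\|\mu\|<\infty$.

\begin{theorem}\label{thm:cont}
Let $A\in\mathcal A$, let $\mu$ be a datum and let $u_0\in\CO$.
\begin{enumerate}[(a)]
\item If (K) holds, then $(P_{u_0,\mu})$ has a weak solution $u\in\mathrm C([0,\infty)\times\Ob)$, and
\begin{equation}\label{eq:step}
\|u(t)-U(t,s)u(s)\|_\infty\le\delta(t-s)\qquad(0\le s<t).
\end{equation}
If $u$ is bounded, then it is uniformly continuous and
\begin{equation}\label{eq:energy}
\sup_{t\ge0}\int_t^{t+1}\|u(s)\|_{H^1}^2\,\dx s<\infty .
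\end{equation}
\item If $(P_{u_0,\mu})$ has a bounded, uniformly continuous weak solution, then (K) holds. If $\mu$ vanishes for $t>T$, continuity on $[0,T]\times\Ob$ suffices for this conclusion.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Fix $0\le j\in\Cc(0,1)$ with integral one. For $0<h\le1$ put $j_h(\tau)\coloneqq j(\tau/h)/h$ and
\[
f_h(t,x)\coloneqq\int j_h(t-s)\,G(t,x;s,y)\,\dx\mu(s,y).
\]
By Proposition~\ref{prop:green}(i), $f_h$ is bounded and $\|f_h\|_{L^1((t,t+1)\times\Omega)}\le C\|\mu\|$ for all $t$. Let $u_h$ be the weak solution with initial value $u_0$ and source $f_h$. The variation of constants formula, the identity $U(t,r)U(r,s)=U(t,s)$ and Fubini's theorem give
\begin{align*}
u_h(t,x)-U(t,0)u_0(x)
&=\int_{(0,t)}\Bigl(\int_0^{t-s}j_h\Bigr)G(t,x;s,y)\,\dx\mu(s,y)\\
&=\int_0^h j_h(\tau)\int_{(0,t-\tau]}G(t,x;\cdot,\cdot)\,\dx\mu\,\dx\tau .
\end{align*}
The first expression and Proposition~\ref{prop:green} show that $u_h$ is continuous on $[0,\infty)\times\Ob$. The second shows that $\|u_h-u_{h'}\|_\infty\le\delta(\max\{h,h'\})$. Hence $u_h$ converges uniformly to a continuous function $u$ with $u(0)=u_0$.

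Let $S$ be the maximum of $|u_h|$ on $[t,t+1]\times\Ob$. The energy identity and \eqref{eq:garding} yield
\[
\int_t^{t+1}\|u_h\|_{H^1}^2\le C\bigl(S^2+S\|\mu\|\bigr).
\]
So $u_h\to u$ weakly in $L^2(0,T;H^1)$ for every $T$, and \eqref{eq:energy} holds if $u$ is bounded. For a test function $\varphi$, Proposition~\ref{prop:green}(iii) for the adjoint problem gives
\[
\iint\varphi f_h=\int\Bigl(\int j_h(t-s)\bigl(U(t,s)^*\varphi(t)\bigr)(y)\,\dx t\Bigr)\dx\mu(s,y)\longrightarrow\int\varphi\,\dx\mu .
\]
Thus $u$ is a weak solution. Letting $r\uparrow t$ in \eqref{eq:duhamel} proves \eqref{eq:step}.

Let $u$ be bounded, $0<h\le1$ and $s\ge0$. On $[s+h,s+2h]\times\Ob$ the function $u$ differs by at most $\delta(2h)$ from $U(\cdot,s)u(s)$, whose H\"older norm there is at most $C_h\|u\|_\infty$. Since $h$ is arbitrary and $u$ is uniformly continuous on $[0,2]\times\Ob$, it is uniformly continuous everywhere.

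(b) The set $\{u(s):s\ge0\}$ is relatively compact in $\CO$. By Proposition~\ref{prop:green}(iii) and uniform continuity, both terms on the left of \eqref{eq:duhamel} differ from $u(t,x)$ by a quantity that tends to zero uniformly as $t-s\to0$. This is (K). If $\mu$ vanishes for $t>T$, only $r\le T$ has to be considered in the definition of $\delta$, and the same argument applies.
\end{proof}

We now give explicit conditions. Put
\[
K_\kappa(h)\coloneqq\sup_{t,x}\int_{(t-h,t)}\Gamma_\kappa(t-s,x-y)\,\dx|\mu|(s,y),
\]
where $x$ ranges over $\Ob$. A datum belongs to the \emph{parabolic Kato class} $\mathcal K$ if $K_\kappa(h)\to0$ as $h\to0$ for every $\kappa>0$; compare \cite{Zha96,BS14}.

\begin{corollary}\label{cor:kato}
Every $\mu\in\mathcal K$ satisfies (K) for every $A\in\mathcal A$. Conversely, if $\mu\ge0$ satisfies (K) for all the Neumann operators $k\Delta$, $k>0$, then $\mu\in\mathcal K$.
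\end{corollary}
\begin{proof}
Proposition~\ref{prop:green}(i) gives $\delta(h)\le CK_C(h)$ for $h\le2$. The Green function of $k\Delta$ is $G_k(t,x;s,y)=G_1(kt,x;ks,y)$. So with $C$ independent of $k$,
\begin{equation}\label{eq:Gk}
C^{-1}\Gamma_{k/C}(t-s,x-y)\le k^{N/2}G_k(t,x;s,y)\le C\,\Gamma_{Ck}(t-s,x-y)
\end{equation}
for $k(t-s)\le2$. For $\mu\ge0$ and small $h$ this gives $K_{k/C}(h)\le Ck^{N/2}\delta(h)$.
\end{proof}

\begin{corollary}\label{cor:lorentz}
Let $N/2<q_1<\infty$ and $N-1<q_2<\infty$, and define $r_1$, $r_2$ by \emph{equality} in \eqref{eq:subcrit}.
\begin{enumerate}[(a)]
\item Suppose that $\|f(t)\|_{L^{q_1,\infty}(\Omega)}\le k_1(t)$ and $\|g(t)\|_{L^{q_2,\infty}(\partial\Omega)}\le k_2(t)$, where
\[
\lim_{h\to0}\sup_{t\ge0}\|k_i\|_{L^{r_i,1}(t,t+h)}=0\qquad(i=1,2).
\]
Then $f\,\dx x\,\dx t+g\,\dx\sigma\,\dx t\in\mathcal K$.
\item There is an $f\ge0$, vanishing for $t>1$, such that $t\mapsto\|f(t)\|_{L^{q_1}}$ lies in $L^{r_1,p}(0,1)$ for all $p>1$, while for $\mu=f\,\dx x\,\dx t$ no weak solution is bounded on $(0,1)\times\Omega$, whatever $A$ and $u_0$ are. The same holds for boundary data with $r_2$ and $q_2$.
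\end{enumerate}
\end{corollary}
\begin{proof}
(a) If a positive measure gives mass at most $kR^\gamma$ to all balls of radius $R$, then summing over annuli shows that it integrates $\Gamma_\kappa(\tau,x-\cdot)$ to at most $C_\kappa k\tau^{(\gamma-N)/2}$. This applies to $|f(s)|\,\dx y$ with $k=Ck_1(s)$, $\gamma=N(1-1/q_1)$, and to $|g(s)|\,\dx\sigma$ with $k=Ck_2(s)$, $\gamma=(N-1)(1-1/q_2)$. In both cases $(N-\gamma)/2=1/r_i'$. As $\tau^{-1/r_i'}$ lies in $L^{r_i',\infty}(0,\infty)$, H\"older's inequality for Lorentz spaces proves the claim.

(b) Fix $x_0\in\partial\Omega$. For $0<\tau<1$ let $\ell(\tau)\coloneqq1/\log(\e/\tau)$, and take either
\[
f(1-\tau,\cdot)=\tau^{-1}\ell(\tau)\one_{B(x_0,\sqrt\tau)}
\quad\text{or}\quad
g(1-\tau,\cdot)=\tau^{-1/2}\ell(\tau)\one_{B(x_0,\sqrt\tau)} .
\]
The $L^{q_i}$-norms are at most $C\tau^{-1/r_i}\ell(\tau)$, and this function lies in $L^{r_i,p}(0,1)$ for $p>1$. By Proposition~\ref{prop:green}(i),
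\[
\int_{(0,r]}G(1,x_0;\cdot,\cdot)\,\dx\mu\ge C^{-1}\int_{1-r}^1\ell(\tau)\frac{\dx\tau}\tau\longrightarrow\infty\qquad(r\uparrow1).
\]
By \eqref{eq:duhamel} this is impossible for a bounded solution.
\end{proof}

The hypothesis in (a) holds if $\sup_t\|k_i\|_{L^r(t,t+1)}<\infty$ for some $r>r_i$. So Theorem~\ref{thm:cont} contains \cite[Theorem~3.3]{Nit14}. The next example shows that the Green function cannot be removed from (K): no condition on $\mu$ alone describes continuity for each single operator.

\begin{example}
There is an $f\ge0$ for which the Neumann problem for $u_t-k\Delta u=f$, $u(0)=0$, has a continuous solution if $k$ is small, and no solution bounded on $(0,1)\times\Omega$ if $k$ is large.

Assume $0\in\Omega$. Put $L=L(\tau)\coloneqq\log(1/\tau)$, $y_\tau\coloneqq(\tau\log L)^{1/2}e_1$ and $B_\tau\coloneqq B(y_\tau,\sqrt\tau)$. Choose $\tau_0>0$ so small that $B_\tau\subset\Omega$ and $\log L\ge16$ for $\tau<\tau_0$; then $\tau^{-1/4}|y_\tau|$ increases on $(0,\tau_0)$. Let $f(1-\tau,\cdot)\coloneqq\tau^{-1}L^{-1/2}\one_{B_\tau}$ for $0<\tau<\tau_0$, and $f\coloneqq0$ at all other times.

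On $B_\tau$ we have $|y|^2\le2\tau\log L$. Hence $\int\Gamma_\kappa(\tau,y)f(1-\tau,y)\,\dx y\ge C^{-1}\tau^{-1}L^{-1/2-2/\kappa}$, which is not integrable at $\tau=0$ for $\kappa\ge4$. By \eqref{eq:Gk} and \eqref{eq:duhamel} this settles the case of large $k$.

Now let $\kappa=1/32$, $x\in\R^N$ and $s=1-\tau<t\le1$. Since $t-s\le\tau$,
\[
\int\Gamma_\kappa(t-s,x-y)f(s,y)\,\dx y\le C\tau^{-1}L^{-1/2}\exp\bigl(-16\dist(x,B_\tau)^2/\tau\bigr).
\]
The values of $\tau$ with $|x|/2\le|y_\tau|\le2|x|$ lie in an interval whose endpoints have ratio at most $4^4$. For all other $\tau$ we have $\dist(x,B_\tau)\ge|y_\tau|/4$, and the bound is at most $C\tau^{-1}L^{-3/2}$. So the times with $\tau<\tau_1$ contribute at most $CL(\tau_1)^{-1/2}$ to the integral in $K_\kappa(h)$. This persists for $t>1$, because then $\Gamma_\kappa(t-s,\cdot)$ is an average of translates of $\Gamma_\kappa(1-s,\cdot)$. The times with $\tau\ge\tau_1$ contribute at most $C_{\tau_1}h$. Thus $K_\kappa(h)\to0$, and by \eqref{eq:Gk} condition (K) holds for small $k$.
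\end{example}

\section{Boundedness}\label{sec:bdd}

In \cite{Nit14} the long-time behavior is controlled through the conserved quantity $\int_\Omega u$. For a general operator the constant weight has to be replaced by a positive adjoint solution. No recurrence in time is assumed in this section.

\begin{proposition}\label{prop:psi}
Let $A\in\mathcal A$. There is a positive adjoint solution $\psi$ on $\R$, and it is unique up to a constant factor. Put
\[
\rho(t)\coloneqq\int_\Omega\psi(t),\qquad \hat\psi\coloneqq\psi/\rho,\qquad \|v\|_t\coloneqq\int_\Omega\hat\psi(t)|v| .
\]
Then
\begin{gather}
C^{-1}\le\hat\psi\le C,\qquad C^{-1}\le\rho(s)/\rho(t)\le C\quad\text{for }|t-s|\le1,\label{eq:psi}\\
C^{-1}\frac{\rho(s)}{\rho(t)}\le\int_\Omega U(t,s)\one\le C\,\frac{\rho(s)}{\rho(t)}\quad\text{for }s\le t.\label{eq:growth}
\end{gather}
There is a $\theta\in(0,1)$, depending only on $\Omega$, $q$, $\Lambda$, such that for $s\in\R$ and $v\in L^2(\Omega)$
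\begin{align}
\|U(s+1,s)v\|_{s+1}&\le\frac{\rho(s)}{\rho(s+1)}\|v\|_s,\label{eq:contr0}\\
\|U(s+1,s)v\|_{s+1}&\le\theta\frac{\rho(s)}{\rho(s+1)}\|v\|_s+\Bigl|\int_\Omega\hat\psi(s)v\Bigr| .\label{eq:contr}
\end{align}
\end{proposition}
\begin{proof}
We have $C^{-1}\le G\le C$ for $1\le t-s\le2$. Let $z$ be a positive adjoint solution on $(-\infty,T)$ and $t+1<T$. For $s\in[t-1,t]$ the function $z(s)=U(t+1,s)^*z(t+1)$ is then comparable to the number $\int_\Omega z(t+1)$. So $z$ satisfies \eqref{eq:psi} at times before $T-1$.

Apply this to $z_n(s)\coloneqq U(n,s)^*\one/\int_\Omega U(n,0)^*\one$. On each compact interval these functions are eventually bounded above and below by positive constants, and equicontinuous by Proposition~\ref{prop:green}(ii). A subsequence converges locally uniformly to a positive $\psi$ with $\psi(s)=U(t,s)^*\psi(t)$.

Let $\psi$ be any positive adjoint solution on $\R$. The identity
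\begin{equation}\label{eq:inv}
\int_\Omega\psi(t)\,U(t,s)v=\int_\Omega\psi(s)v
\end{equation}
gives \eqref{eq:growth} for $v=\one$, and \eqref{eq:contr0} when applied to $|v|$. Choose $\eps\in(0,1)$, depending only on $\Omega$, $q$, $\Lambda$, with $G(s+1,x;s,y)\ge\eps\hat\psi(s,y)$. Then
\[
|U(s+1,s)v(x)|\le\int_\Omega\bigl(G(s+1,x;s,y)-\eps\hat\psi(s,y)\bigr)|v(y)|\,\dx y+\Bigl|\int_\Omega\hat\psi(s)v\Bigr| .
\]
Integrating against $\hat\psi(s+1)$ turns the first term into $\bigl(\rho(s)/\rho(s+1)-\eps\bigr)\|v\|_s$. In view of \eqref{eq:psi} this proves \eqref{eq:contr}.

Let $\psi_1$ be another positive adjoint solution and fix $s$. By \eqref{eq:psi} and \eqref{eq:growth} for both functions, $\psi_1/\psi$ is bounded on $[s,\infty)\times\Ob$. If $\int_\Omega\psi(s)v=0$, then \eqref{eq:inv} and \eqref{eq:contr} give $\int_\Omega\psi(s+n)|U(s+n,s)v|\le\theta^n\int_\Omega\psi(s)|v|$. Therefore
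\[
\int_\Omega\psi_1(s)v=\int_\Omega\psi_1(s+n)\,U(s+n,s)v\longrightarrow0 .
\]
So $\psi_1(s)$ is a multiple of $\psi(s)$. The same factor then applies at all earlier times, and $s$ was arbitrary.
\end{proof}

\begin{definition}\label{def:omega}
The \emph{growth rate} $\omega$ of $A$ is the infimum of all $w\in\R$ for which there is a $C'$ with
\begin{equation}\label{eq:w}
\rho(s)/\rho(t)\le C'\e^{w(t-s)}
\end{equation}
for $0\le s\le t$. The \emph{weighted flux} of $(P_{u_0,\mu})$ is
\[
m(t)\coloneqq\frac1{\rho(t)}\Bigl(\int_\Omega\psi(0)u_0+\int_{(0,t]}\psi\,\dx\mu\Bigr).
\]
\end{definition}

The function $m$ is computed from the data. By Lemma~\ref{lem:dual} every weak solution satisfies
\begin{equation}\label{eq:m}
m(t)=\int_\Omega\hat\psi(t)u(t).
\end{equation}

\begin{remark}\label{rem:cons}
If $\form(t;\cdot,\one)=0$ for almost all $t$, we may take $\psi=\one$. If $\form(t;\one,\cdot)=0$ for almost all $t$, then $U(t,s)\one=\one$, and $\rho$ is constant by \eqref{eq:inv}. Either condition gives $\omega=0$. In \cite[Sections~4 and~5]{Nit14} both are imposed, and $m$ is required to be constant.
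\end{remark}

\begin{theorem}\label{thm:bdd}
Assume (K), let $u_0\in\CO$, and let $u$ be the weak solution. If $\omega<0$, then $u$ is bounded. If $\omega=0$, then $u$ is bounded if and only if $m$ is bounded.
\end{theorem}
\begin{proof}
By \eqref{eq:m}, $m$ is bounded if $u$ is. Put $X_n\coloneqq\|u(n)\|_n$. From \eqref{eq:step}, \eqref{eq:contr} and \eqref{eq:m} we obtain
\[
X_{n+1}\le\theta\frac{\rho(n)}{\rho(n+1)}X_n+|m(n)|+\delta(1),
\]
and hence
\[
X_n\le\theta^n\frac{\rho(0)}{\rho(n)}X_0+\sum_{l=1}^n\theta^{n-l}\frac{\rho(l)}{\rho(n)}\bigl(|m(l-1)|+\delta(1)\bigr).
\]
If $\omega=0$, we use \eqref{eq:w} with a $w>0$ such that $\theta\e^w<1$ and find that $(X_n)$ is bounded when $m$ is. If $\omega<0$, we use \eqref{eq:contr0} instead. This gives the same inequality without $\theta$ and $m$, and we take $w<0$. Finally, $\|u(t)\|_\infty\le CX_n+\delta(2)$ for $n+1\le t\le n+2$ by \eqref{eq:step}.
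\end{proof}

We will also need the corresponding Liouville property.

\begin{lemma}\label{lem:liouville}
Let $A\in\mathcal A$ satisfy \eqref{eq:w} for all real $s\le t$, and let $v$ be a bounded homogeneous solution on $\R$. Suppose that $w<0$, or that $\theta\e^w<1$ and $\int_\Omega\hat\psi(t)v(t)=0$ for all $t$. Then $v=0$.
\end{lemma}
\begin{proof}
Iterate \eqref{eq:contr0} or \eqref{eq:contr} from $t-n$ to $t$. This bounds $\|v(t)\|_t$ by $C'\e^{wn}\|v\|_\infty$ or by $C'(\theta\e^w)^n\|v\|_\infty$, respectively.
\end{proof}

\section{Periodicity}\label{sec:per}

We fix a countable subgroup $M$ of $\R$, which will contain all frequencies. Real Banach spaces are regarded as subsets of their complexifications.

\begin{definition}
For a Banach space $X$, let $\AAP_M(X)$ be the closed span in $\mathrm C_b([0,\infty);X)$ of $\mathrm C_0([0,\infty);X)$ and the functions $t\mapsto\e^{i\eta t}x$ with $\eta\in M$, $x\in X$. An \emph{$M$-sequence} is a sequence $t_n\to\infty$ such that $(\e^{i\eta t_n})$ converges for every $\eta\in M$.
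\end{definition}

For $M=\{0\}$ we get the continuous functions with a limit at infinity, and for $M=\frac{2\pi}\tau\mathbb Z$ the asymptotically $\tau$-periodic ones. The union over all $M$ is the space of asymptotically almost periodic functions. Translates of $M$-sequences are $M$-sequences, and every sequence $t_n\to\infty$ contains an $M$-sequence. The next lemma is an asymptotic version of the classical criterion for module containment \cite[Chapter~4]{Fin74}.

\begin{lemma}\label{lem:seq}
A continuous function $v\colon[0,\infty)\to X$ belongs to $\AAP_M(X)$ if and only if $(v(t_n))$ converges for every $M$-sequence $(t_n)$.
\end{lemma}
\begin{proof}
The condition holds for the spanning functions and passes to uniform limits. Conversely, assume it. Let $\iota(t)\coloneqq(\e^{i\eta t})_{\eta\in M}$, a point of the compact metrizable group $\mathbb T^M$. Let $H$ be the compact set of all limits of $\iota(t_n)$ along $M$-sequences. If $(t_n)$ is an $M$-sequence with $t_{n+1}-t_n\to\infty$, then $\iota(t+t_{n+1}-t_n)\to\iota(t)$. So $\iota(\R)\subset H$.

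For $\xi=\lim\iota(t_n)\in H$ put $V(\xi)\coloneqq\lim v(t_n)$. Interlacing two sequences shows that $V$ is well defined, and a diagonal argument shows that it is continuous. Hence $v(t)-V(\iota(t))$ tends to zero along every $M$-sequence, and therefore as $t\to\infty$. The coordinate functions on $H$ separate points and are closed under products and conjugation. By the Stone--Weierstrass theorem and a partition of unity, $V\circ\iota$ is thus a uniform limit of sums of functions $\e^{i\eta t}x$ with $\eta\in M$.
\end{proof}

\begin{definition}
We write $A\in\mathcal A_M$ if $A\in\mathcal A$ and $t\mapsto A(t+\cdot)|_{(0,1)}$ belongs to $\AAP_M(E)$, where
\[
E\coloneqq L^1((0,1)\times\Omega)^{N^2+2N+1}\times L^1((0,1)\times\partial\Omega).
\]
For a datum $\mu$ and the weighted flux $m$ we consider the conditions
\begin{gather}
t\mapsto\int\varphi(s-t,y)\,\dx\mu(s,y)\ \text{ is in }\AAP_M(\R)\text{ for all }\varphi\in\Cc(\R^{1+N}),\tag{W}\\
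m\in\AAP_M(\R).\tag{F}
\end{gather}
\end{definition}

Time-independent coefficients belong to every $\mathcal A_M$. Moving interfaces are allowed too, for example $a=(1+\one_{\{x_1<\sin t+\sin\sqrt2t\}})\,\mathrm{Id}$ with $M=\mathbb Z+\sqrt2\,\mathbb Z$.

Let $A\in\mathcal A_M$ and let $(t_n)$ be an $M$-sequence. By Lemma~\ref{lem:seq} the coefficients $A_n\coloneqq A(t_n+\cdot)$ converge in $L^1$, on every bounded time interval, to some $A_\infty$. By Fatou's lemma $A_\infty\in\mathcal A$. Objects that belong to $A_n$ and $A_\infty$ carry the corresponding index.

\begin{lemma}\label{lem:limit}
Let $J$ be a compact interval. Let $v_n\to v$ in $\mathrm C(J\times\Ob)$ with $(v_n)$ bounded in $L^2(J;H^1)$. Then $v\in L^2(J;H^1)$, and for smooth $\varphi$
\[
\int_J\form_n(t;v_n,\varphi)\,\dx t\to\int_J\form_\infty(t;v,\varphi)\,\dx t .
\]
The same holds with the two arguments of the forms exchanged.
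\end{lemma}
\begin{proof}
We have $\nabla v_n\to\nabla v$ weakly in $L^2$. The coefficients $a_n$, $b_n$, $c_n$ converge in $L^1$ and are bounded in $L^q$ with $q>2$, so they converge in $L^2$. This handles the terms containing $\nabla v_n$. For the others, convergence of the coefficients in $L^1$ is enough.
\end{proof}

\begin{lemma}\label{lem:psiap}
Let $A\in\mathcal A_M$.
\begin{enumerate}[(a)]
\item For every $M$-sequence, $\hat\psi(t_n+\cdot)\to\hat\psi_\infty$ locally uniformly on $\R\times\Ob$. For every $w>\omega$, the function $\rho_\infty$ satisfies \eqref{eq:w} for all real $s\le t$.
\item We have $\omega=\lim_{t\to\infty}\frac1t\log\int_\Omega U(t,0)\one$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On compact intervals the functions $\psi(t_n+\cdot)/\rho(t_n)$ are bounded above and below by positive constants, by \eqref{eq:psi}. They are equicontinuous by Proposition~\ref{prop:green}(ii), and bounded in $L^2(H^1)$ by the energy identity. By Lemma~\ref{lem:limit} each limit point is a positive adjoint solution for $A_\infty$ with integral one at time zero. By Proposition~\ref{prop:psi} there is only one such function, so the whole sequence converges. Both claims follow.

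(b) By the convergence just proved and Lemma~\ref{lem:seq}, $\lambda(t)\coloneqq\log(\rho(t)/\rho(t+1))$ is in $\AAP_M(\R)$. Approximating $\lambda$ by a trigonometric polynomial plus a function in $\mathrm C_0$, we see that its mean $\bar\lambda$ satisfies
\[
\int_s^t\lambda=\bar\lambda(t-s)+o(t-s)\qquad(t-s\to\infty),
\]
uniformly in $s\ge0$. On the other hand $\int_s^t\lambda=\int_s^{s+1}\log\rho-\int_t^{t+1}\log\rho$, which by \eqref{eq:psi} differs from $\log(\rho(s)/\rho(t))$ by at most $C$. Hence $\omega=\bar\lambda$, and \eqref{eq:growth} gives (b).
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $A\in\mathcal A_M$, let $\mu$ be a datum and let $u_0\in\CO$. Consider the assertion
\begin{equation}\tag{$*$}
(P_{u_0,\mu})\text{ has a weak solution }u\in\AAP_M(\CO).
\end{equation}
\begin{enumerate}[(a)]
\item If $\omega<0$, then $(*)$ holds if and only if (K) and (W) hold.
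\item If $\omega=0$, then $(*)$ holds if and only if (K), (W) and (F) hold.
\item If $\omega>0$, then $(P_{u_0+\gamma,\mu})$ has a bounded weak solution for at most one constant $\gamma$.
\item There is a finite set $Z\subset\Omega$, depending only on $\Omega$, $q$, $\Lambda$, with the following property. For any value of $\omega$, assertion $(*)$ holds if and only if (K) and (W) hold and the weak solution satisfies $u(\cdot,x)\in\AAP_M(\R)$ for all $x\in Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(t_n)$ be an $M$-sequence. For a weak solution $u$ put $u_n\coloneqq u(t_n+\cdot)$. For $\varphi\in\Cc(\R^{1+N})$ and large $n$, equation \eqref{eq:weak} reads
\begin{equation}\label{eq:shift}
-\iint u_n\varphi_t+\int\form_n(t;u_n,\varphi)\,\dx t=\int\varphi(s-t_n,y)\,\dx\mu(s,y).
\end{equation}

\emph{Necessity.} Assume $(*)$. Then $u$ is bounded and uniformly continuous on $[0,\infty)\times\Ob$. Theorem~\ref{thm:cont} gives (K) and then, by uniqueness, \eqref{eq:energy}. By Lemma~\ref{lem:seq} and equicontinuity, $(u_n)$ converges locally uniformly on $\R\times\Ob$. So the left side of \eqref{eq:shift} converges by Lemma~\ref{lem:limit}, and $(m(t_n))$ converges by \eqref{eq:m} and Lemma~\ref{lem:psiap}. Since the $M$-sequence was arbitrary, Lemma~\ref{lem:seq} gives (W) and (F). The condition on $u(\cdot,x)$ in (d) is clear.

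\emph{Reduction for sufficiency.} Assume (K) and (W), and let $u$ be the continuous weak solution from Theorem~\ref{thm:cont}. Suppose that $u$ is bounded. Then it is uniformly continuous and satisfies \eqref{eq:energy}. Hence $(u_n)$ is relatively compact for locally uniform convergence on $\R\times\Ob$. Let $v_1$ and $v_2$ be two limit points. By (W) the right side of \eqref{eq:shift} converges along the whole sequence. So by Lemma~\ref{lem:limit},
\[
v\coloneqq v_1-v_2\quad\text{is a bounded homogeneous solution on $\R$ for }A_\infty .
\]
If $v$ always vanishes, then $(u(t_n))$ converges in $\CO$, and $(*)$ follows from Lemma~\ref{lem:seq}. It therefore remains to show, in each case, that $u$ is bounded and $v=0$.

(a) By Theorem~\ref{thm:bdd}, $u$ is bounded. Lemmas~\ref{lem:psiap} and~\ref{lem:liouville} with $\omega<w<0$ give $v=0$.

(b) By (F), $m$ is bounded, and so is $u$ by Theorem~\ref{thm:bdd}. For every $t\in\R$ the sequence $(m(t_n+t))$ converges, again by (F). By \eqref{eq:m} and Lemma~\ref{lem:psiap} its limit equals $\int_\Omega\hat\psi_\infty(t)v_i(t)$ for both $i=1$ and $i=2$. Thus $\int_\Omega\hat\psi_\infty(t)v(t)=0$. Lemma~\ref{lem:liouville} with $0<w<\log(1/\theta)$ gives $v=0$.

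(c) Two such solutions differ by a nonzero multiple of $U(t,0)\one$, which is unbounded by Lemma~\ref{lem:psiap}(b).

(d) By Proposition~\ref{prop:green}(ii), a sufficiently dense finite set $Z$ satisfies
\[
\|U(s+1,s)\chi\|_\infty\le\max_{Z}|U(s+1,s)\chi|+\tfrac12\|\chi\|_\infty
\]
for all $s\in\R$, all $\chi\in\CO$ and all coefficients in $\mathcal A$. With \eqref{eq:step} this gives
\[
\|u(s+1)\|_\infty\le\max_Z|u(s+1)|+\tfrac12\|u(s)\|_\infty+2\delta(1),
\]
so $u$ is bounded. For $x\in Z$ the sequence $(u_n(t,x))$ converges, so $v$ vanishes on $\R\times Z$. Hence $\|v(s+1)\|_\infty\le\frac12\|v(s)\|_\infty$ for all $s\in\R$, which forces $v=0$.
\end{proof}

\begin{remark}\label{rem:ext}\mbox{}
\begin{enumerate}[(a)]
\item The theorem remains true if $\AAP_M$ is replaced everywhere by the space of all asymptotically almost periodic functions. Indeed, since $\|\mu\|<\infty$, it suffices to check (W) for countably many $\varphi$, so one countable group contains all frequencies that occur.
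\item If (K) holds and $u_0\in L^2(\Omega)$, there is a weak solution, and it is continuous for $t>0$. After a shift in time the theorem describes it on $[t_0,\infty)$ for every $t_0>0$.
\item The reduction in the proof also shows the following, for any $\omega$. If no $A_\infty$ has a nonzero bounded homogeneous solution on $\R$, then under (K) and (W) every bounded solution is in $\AAP_M(\CO)$.
\end{enumerate}
\end{remark}

With one conservation law the criterion becomes explicit. The following is immediate from Theorem~\ref{thm:main}(b), Corollary~\ref{cor:kato} and Remark~\ref{rem:cons}.

\begin{corollary}\label{cor:cons}
Let $A\in\mathcal A_M$, $\mu\in\mathcal K$ and $u_0\in\CO$. If $\form(t;\cdot,\one)=0$ for almost all $t$, then the weak solution is in $\AAP_M(\CO)$ if and only if (W) holds and $t\mapsto\mu((0,t]\times\Ob)$ is in $\AAP_M(\R)$. If instead $\form(t;\one,\cdot)=0$ for almost all $t$, the same is true with $t\mapsto\int_{(0,t]}\psi\,\dx\mu$ in place of the latter function.
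\end{corollary}

For autonomous operators we can identify the frequencies exactly. Write $C_\eta v\coloneqq\lim_{T\to\infty}\frac1T\int_0^T\e^{-i\eta t}v(t)\,\dx t$.

\begin{corollary}\label{cor:freq}
Let $A$ be independent of time with $\omega\le0$, and assume $(*)$. Then
\[
\mu_\eta(\chi)\coloneqq\lim_{T\to\infty}\frac1T\int_{(0,T]}\e^{-i\eta t}\chi(y)\,\dx\mu(t,y)
\]
exists for all $\eta\in\R$ and $\chi\in\Cc(\R^N)$. For $\eta\ne0$ we have $C_\eta u\ne0$ if and only if $\mu_\eta\ne0$. Moreover, $C_0u\ne0$ if and only if $\mu_0\ne0$ or $C_0m\ne0$.
\end{corollary}
\begin{proof}
Testing \eqref{eq:weak} with products of $\chi$ and functions of time gives
\[
\e^{-i\eta T}\!\int_\Omega u(T)\chi-\int_\Omega u_0\chi+\int_0^T\!\e^{-i\eta t}\Bigl(i\eta\int_\Omega u\chi+\form(u,\chi)\Bigr)\dx t=\int_{(0,T]}\e^{-i\eta t}\chi\,\dx\mu .
\]
By \eqref{eq:energy} the means defining $C_\eta u$ converge weakly in $H^1$. Dividing by $T$, we find
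\begin{equation}\label{eq:fourier}
i\eta\int_\Omega C_\eta u\;\chi+\form(C_\eta u,\chi)=\mu_\eta(\chi).
\end{equation}
By uniqueness, every time translate of $\psi$ is a multiple of $\psi$. So $\hat\psi$ does not depend on $t$, and $\rho(t)=\rho(0)\e^{-\omega t}$. In particular $C_\eta m=\int_\Omega\hat\psi\,C_\eta u$. Hence $C_\eta u=0$ implies $\mu_\eta=0$ and $C_\eta m=0$.

Conversely, let $\mu_\eta=0$. By \eqref{eq:fourier}, $v(t)\coloneqq\e^{i\eta t}C_\eta u$ is a bounded homogeneous solution on $\R$. By \eqref{eq:inv}, $\e^{(i\eta-\omega)t}C_\eta m$ is constant in $t$, so $C_\eta m=0$ if $\eta\ne0$. Whenever $C_\eta m=0$, Lemma~\ref{lem:liouville}, applied to the real and imaginary parts, gives $v=0$.
\end{proof}

Under the hypotheses of \cite[Theorem~5.5]{Nit14} we have $\mu\in\mathcal K$ by Corollary~\ref{cor:lorentz}. Condition (W) holds for a suitable $M$, because the function in (W) is obtained by applying a bounded linear functional to the translates of $(f,g)$. Finally, $m$ is the constant $|\Omega|^{-1}\int_\Omega u_0$. So Corollaries~\ref{cor:cons} and~\ref{cor:freq} contain that theorem, including its description of the frequencies; for discontinuous $u_0$ see Remark~\ref{rem:ext}(b).

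\begin{example}
Consider the Neumann heat equation with $f=0$ and $u_0\in\CO$.
\begin{enumerate}[(a)]
\item Let $g(t,z)=\sin(t^2)$. The translates of $g$ tend to zero weakly but not in norm, so $g$ is not asymptotically almost periodic in any Stepanoff sense. Nevertheless (W) and (F) hold with $M=\{0\}$. Hence $u(t)$ converges uniformly, and by \eqref{eq:fourier} the limit is constant. It equals
\[
\lim_{t\to\infty}m(t)=|\Omega|^{-1}\Bigl(\int_\Omega u_0+\sqrt{\pi/8}\;\sigma(\partial\Omega)\Bigr).
\]
\item Let $g(t,z)=(1+t)^{-1}\cos\log(1+t)$. Then (K) and (W) hold, and $m$ is an affine function of $\sin\log(1+t)$. So $u$ is bounded but not asymptotically almost periodic. Thus (F) cannot be weakened to boundedness of $m$.
\end{enumerate}
\end{example}

\appendix
\section{Estimates for the Green function}\label{app}

We prove Proposition~\ref{prop:green}. Gaussian upper bounds for related Robin problems are in \cite{Dan00,CK14}. Since we need lower bounds as well, with unbounded coefficients and $\beta$ of either sign, we derive everything from the interior theory. The reflection follows \cite{Nit11}, the upper bound uses Davies' method \cite{Dav89}, and the lower bound follows Aronson \cite{Aro68}.

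We quote the following from Aronson and Serrin \cite[Theorems~2--4]{AS67}; the proportions of the cylinders are immaterial. Let $Q_r\coloneqq(t_0-r^2,t_0)\times B(x_0,r)$ with $r\le2$. Let $v$ be a weak solution of $v_t=\divg(a\nabla v+bv)-c\cdot\nabla v-dv$ in $Q_r$, where $a,b,c,d$ obey the bounds of Section~\ref{sec:sol} on $B(x_0,r)$. Then, with $\alpha\in(0,1)$ and $C$ depending only on $N$, $q$, $\Lambda$:
\begin{itemize}
\item $\sup_{Q_{r/2}}|v|\le Cr^{-(N+2)/2}\|v\|_{L^2(Q_r)}$;
\item the parabolic $\alpha$-H\"older seminorm of $v$ on $Q_{r/2}$ is at most $Cr^{-\alpha}\sup_{Q_r}|v|$;
\item if $v\ge0$, then $\sup_{Q_{r/2}-(r^2/2,0)}v\le C\inf_{Q_{r/2}}v$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:green}]
\emph{Step 1: removing $\beta$.} As $q>N$, the trace maps $W^{1,q'}(\Omega)$ into $L^{(q-1)'}(\partial\Omega)$. So $w\mapsto\int_\R\int_{\partial\Omega}\beta w$ is bounded on $L^1(\R;W^{1,q'}(\Omega))$. By the Hahn--Banach theorem there are a function $B_0$ and a vector field $B$, both of norm at most $C$ in $L^\infty(\R;L^q(\Omega))$, such that for almost all $t$
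\[
\int_{\partial\Omega}\beta(t)w=\int_\Omega B_0(t)w+B(t)\cdot\nabla w\qquad\text{for all }w\in W^{1,q'}(\Omega).
\]
Products of two $H^1$-functions lie in $W^{1,q'}(\Omega)$. Hence the form is unchanged if we replace $(b,c,d,\beta)$ by $(b+B,c+B,d+B_0,0)$. After enlarging $\Lambda$ we may thus assume $\beta=0$.

\emph{Step 2: estimates up to the boundary.} Near a boundary point, $\Omega=\{x_N>\gamma(x')\}$ with a Lipschitz function $\gamma$. The map $x\mapsto(x',x_N-\gamma(x'))$ is bi-Lipschitz with Jacobian one, so it transforms the equation into one of the same type on a half ball. Let $R$ be the reflection in $\{x_N=0\}$. Extend $v,a,b,c,d$ to the other half by
\[
v\circ R,\qquad R(a\circ R)R,\qquad R(b\circ R),\qquad R(c\circ R),\qquad d\circ R .
\]
Testing with $\varphi+\varphi\circ R$ shows that the extension is a weak solution on the full ball. So the quoted estimates hold on small cylinders centered anywhere in $\Ob$.

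Consequently, let $0<\tau\le2$, let $v$ be a homogeneous solution on an open interval containing $(t-\tau,t]$, and let $x,x'\in\Ob$ and $t-\tau/2\le t'\le t$. Then
\begin{align}
|v(t,x)|&\le C\tau^{-(N+2)/4}\|v\|_{L^2((t-\tau,t)\times(\Omega\cap B(x,\sqrt\tau)))},\label{eq:A1}\\
|v(t,x)-v(t',x')|&\le C\Bigl(\frac{|t-t'|+|x-x'|^2}{\tau}\Bigr)^{\alpha/2}\sup_{(t-\tau,t)\times\Omega}|v|,\label{eq:A2}\\
v(t-\tau/2,x')&\le C\e^{C|x-x'|^2/\tau}\,v(t,x)\qquad\text{if }v\ge0.\label{eq:A3}
\end{align}
For \eqref{eq:A3}, join $x'$ to $x$ by a curve in $\Ob$ of length at most $C|x-x'|$, and apply the Harnack inequality $C(1+|x-x'|^2/\tau)$ times along it.

\emph{Step 3: the kernel and the upper bound.} Testing with the negative part of a solution shows that $U(t,s)$ is positive. Let $\xi\in\R^N$ and $e_\xi(x)\coloneqq\e^{\xi\cdot x}$. For every $\eps>0$ and $w\in H^1$,
\[
\int_\Omega(|b|^2+|c|^2+|d|)w^2\le\eps\|\nabla w\|_{L^2}^2+C_\eps\|w\|_{L^2}^2 .
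\]
With Young's inequality this gives $\form(t;e_{-\xi}w,e_\xi w)\ge-C(1+|\xi|^2)\|w\|_{L^2}^2$. By Gronwall's lemma, $e_\xi U(t,s)e_{-\xi}$ has norm at most $\e^{C(1+|\xi|^2)\tau}$ on $L^2(\Omega)$, where $\tau=t-s$. Together with \eqref{eq:A1} we obtain for $\tau\le2$
\begin{equation}\label{eq:A4}
\|e_\xi U(t,s)e_{-\xi}\|_{L^2(\Omega)\to\CO}\le C\tau^{-N/4}\e^{C|\xi|^2\tau},
\end{equation}
and the same bound for $U(t,s)^*$.

So the functionals $v\mapsto U(t,s)v(x)$ and $v\mapsto U(t,s)^*v(y)$ are represented by nonnegative elements $k_s^{t,x}$ and $l_t^{s,y}$ of $L^2(\Omega)$. By \eqref{eq:A2} these depend continuously on $(t,x)$ and $(s,y)$, respectively. For $s<r<t$ put
\[
G(t,x;s,y)\coloneqq\int_\Omega k_r^{t,x}\,l_r^{s,y}=\bigl(U(t,r)l_r^{s,y}\bigr)(x)=\bigl(U(r,s)^*k_r^{t,x}\bigr)(y).
\]
Since $U(r,s)^*k_r^{t,x}=k_s^{t,x}$, this does not depend on $r$ and is the kernel of $U(t,s)$. The formula shows that $G$ is continuous and solves both equations. With $r=(s+t)/2$, the Cauchy--Schwarz inequality and \eqref{eq:A4} give
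\[
G(t,x;s,y)\le C\tau^{-N/2}\e^{C|\xi|^2\tau-\xi\cdot(x-y)} .
\]
The choice $\xi=(x-y)/(2C\tau)$ yields the upper bound in (i). Then (ii) follows from \eqref{eq:A2}.

\emph{Step 4: proof of (iii).} Fix $s$ and replace the coefficients before time $s$ by those of the Neumann Laplacian. The function that equals $\one$ for $t\le s$ and $U(t,s)\one$ for $t\ge s$ is then a homogeneous solution on $\R$. By Step~3 it is bounded by $C$ for $t\le s+2$. So \eqref{eq:A2} gives $\|U(t,s)\one-\one\|_\infty\le C(t-s)^{\alpha/2}$ for $t-s\le1$. Hence
\[
|U(t,s)v(x)-v(x)|\le C\int_\Omega\Gamma_C(t-s,x-y)|v(y)-v(x)|\,\dx y+C(t-s)^{\alpha/2}\|v\|_\infty ,
\]
which proves (iii).

\emph{Step 5: the lower bound.} By Step~4 for the adjoint problem there is a $\tau_0>0$, depending only on $\Omega$, $q$, $\Lambda$, with $\int_\Omega G(s+\tau/2,z;s,y)\,\dx z\ge\frac12$ for $\tau\le\tau_0$. By the upper bound, the region $|z-y|>L\sqrt\tau$ contributes at most $\frac14$ if the constant $L$ is large. So there is a point $z$ with $|z-y|\le L\sqrt\tau$ and $G(s+\tau/2,z;s,y)\ge C^{-1}\tau^{-N/2}$. Applying \eqref{eq:A3} to $G(\cdot,\cdot;s,y)$ with $t=s+\tau$ and $x'=z$ gives the lower bound in (i) for $\tau\le\tau_0$. For $\tau_0<\tau\le2$, write $U(t,s)$ as a product of boundedly many factors over intervals with lengths in $[\tau_0/2,\tau_0]$. Each factor has a kernel bounded below by a positive constant, and hence so does the product.
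\end{proof}

\end{document}
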